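\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A greedy proof of strong $C^1$ incompressibility]{A greedy proof that the set of badly approximable vectors is strongly $C^1$ incompressible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broderick, Fishman, Kleinbock, Reich and Weiss showed that countably many $C^1$-diffeomorphic copies of the set of badly approximable vectors meet the support of an absolutely decaying Ahlfors regular measure in a set of full dimension. We give a short proof from first principles. It uses one greedily chosen sequence of nested balls, and no games or Cantor sets. The maps are differentiated only at the limit point of this sequence, so their derivatives need not be continuous or locally bounded.
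\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$ be closed, and write $\dim$ for Hausdorff dimension. Strengthening a notion of Dani \cite{D}, Broderick, Fishman, Kleinbock, Reich and Weiss \cite{BFKRW} call a set $S\subset\R^d$ {\sl strongly $C^1$ incompressible on $K$\/} if
\[
\dim\Big(K\cap\bigcap_{i=1}^\infty f_i^{-1}(S)\Big)=\dim(K\cap U)
\]
whenever $U$ is an open set meeting $K$ and $f_1,f_2,\dots$ are $C^1$ diffeomorphisms from $U$ onto open subsets of $\R^d$. Their principal example is the set $\BA_d$ of {\sl badly approximable vectors\/}:
\[
\BA_d=\Big\{\x\in\R^d:\ \inf_{\p\in\Z^d,\,q\in\N}\ q^{1+1/d}\,\|\x-\p/q\|>0\Big\}.
\]

The sets $K$ in question are supports of measures. Throughout, the norm is Euclidean, balls are closed, hyperplanes are affine, and $\cl^{(\varepsilon)}$ is the closed $\varepsilon$-neighborhood of $\cl$. A locally finite Borel measure $\mu$ on $\R^d$ is {\sl absolutely decaying\/} and {\sl $\delta$-Ahlfors regular\/}, where $\delta>0$, if there are $C,\gamma,c_1,c_2,\rho_0>0$ such that, respectively,
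\begin{gather}
\mu\big(B(\x,\rho)\cap\cl^{(\varepsilon)}\big)\le C(\varepsilon/\rho)^\gamma\,\mu\big(B(\x,\rho)\big),\label{decay}\\
c_1\rho^\delta\le\mu\big(B(\x,\rho)\big)\le c_2\rho^\delta\label{regular}
\end{gather}
for all $\x\in\supp\mu$, $0<\rho<\rho_0$, $\varepsilon>0$ and hyperplanes $\cl$.

For $K=\supp\mu$ of this kind, the equality $\dim(K\cap\BA_d)=\dim K$ was obtained by Cantor set constructions in \cite{KW,KTV}. Fishman \cite{F} then used Schmidt's game \cite{S} to allow countably many affine maps. The main theorem of \cite{BFKRW} allows nonlinear ones.

\begin{thm}[{\cite[Theorem 1.1]{BFKRW}}]\label{main}
The set $\BA_d$ is strongly $C^1$ incompressible on the support of every absolutely decaying Ahlfors regular measure on $\R^d$.
\end{thm}

The original proof introduces hyperplane absolute winning (HAW) sets, building on McMullen's work \cite{Mc}. It shows that $\BA_d$ is HAW, that the HAW property survives $C^1$ maps, restriction to $K$ and countable intersections, and that it implies winning for Schmidt's game on $K$. It then quotes Fishman's dimension theorem for winning sets. Potential games and Cantor winning sets \cite{FSU,BFS,BHNS} have since supplied other routes through parts of this chain. Recent extensions to weighted approximation \cite{BNY} and to manifolds \cite{DS} still establish the HAW property and appeal to \cite{BFKRW} for its consequences.

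We give a direct proof, which also needs less from the maps.

\begin{thm}\label{diff}
Let $\mu$ satisfy \eqref{decay} and \eqref{regular}, and let $U$ be an open set meeting $K=\supp\mu$. Let $f_1,f_2,\dots$ be homeomorphisms from $U$ onto open subsets of $\R^d$, each differentiable with invertible derivative at every point of $K\cap U$. Then the set
\[
E=K\cap\bigcap_{i=1}^\infty f_i^{-1}(\BA_d)
\]
satisfies $\dim E=\dim(K\cap U)=\delta$.
\end{thm}

This contains Theorem \ref{main}, and to our knowledge it has not been proved before.\footnote{A suppressed comment in the arXiv source of \cite{BFKRW} suggests, without proof, that a locally bounded derivative would be enough.} The idea is as follows. If $\dim E<\delta$, then $E$ has an economical cover. Call a ball \emph{light} if it meets little of that cover. We descend through light balls, attending to the maps in turn, and always move to the ball for which the least denominator of a rational point in its image is largest. The limit point escapes the cover, and yet it lies in $E$.

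This saves work in two places. First, the greedy rule mentions neither hyperplanes nor derivatives, so the maps need only be examined after the limit point is known. There is no strategy to transport through a diffeomorphism, and no distortion bound, waiting time or approximation constant to arrange in advance. The invariance theorem \cite[Theorem 2.4]{BFKRW} gives way to the definition of the derivative. Second, one point suffices to refute a cover. A single use of Markov's inequality therefore replaces diffuse sets, the games on $K$ and the dimension theorem, and no tree of balls or mass distribution is built.

Several ingredients are borrowed. The determinant argument in Lemma \ref{flat} is the simplex lemma of Davenport and Schmidt (see \cite[Lemma 4]{KTV}), which was combined with absolute decay in \cite{KW,KTV}. The use of linearization to carry hyperplanes through nonlinear maps comes from \cite{BFKRW}. Sharing the steps among arithmetic progressions is Schmidt's device \cite[Theorem 2]{S}. The weight in \S\ref{balls} is a potential function in the manner of Erd\H{o}s and Selfridge \cite{ES} and of \cite[Appendix C]{FSU}. Such potentials are used on fractals in \cite{BFS}, and to avoid sets of small dimension in \cite{BHNS}. No result of these papers is assumed.

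Sections \ref{rationals} and \ref{balls} contain one lemma each, and \S\ref{proof} proves the theorems. In \S\ref{remarks}, which is not needed for them, we recover the more general statements of \cite{BFKRW} on diffuse sets and HAW sets.

\section{Rational points}\label{rationals}

Define the {\sl height\/} of a set $X\subset\R^d$ by
\[
h(X)=\min\{q^{1+1/d}:\ \p\in\Z^d,\ q\in\N,\ \p/q\in X\},
\]
with $h(X)=\infty$ if $X$ has no rational point. The height is at least $1$, and it does not decrease when $X$ shrinks.

\begin{lem}\label{flat}
Let $f:U\to\R^d$ have an invertible derivative $A$ at $\x\in U$, and let $\varepsilon>0$. Put $\kappa=1/(3\|A\|)$. For every sufficiently small $\rho>0$ there is a hyperplane $\cl$ such that
\[
h\Big(f\big(B(\x,\rho)\ssm\cl^{(\varepsilon\rho)}\big)\Big)\ge\kappa/\rho.
\]
\end{lem}

\begin{proof}
For small $\rho$ the set $f\big(B(\x,\rho)\big)$ has diameter at most $\rho/\kappa$. Let $R$ consist of its rational points $\p/q$ with $q^{1+1/d}<\kappa/\rho$. For any $d+1$ such points, the integer
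\[
\det\begin{pmatrix}q_0&\cdots&q_d\\ \p_0&\cdots&\p_d\end{pmatrix}
=q_0\cdots q_d\,\det\Big(\frac{\p_1}{q_1}-\frac{\p_0}{q_0},\dots,\frac{\p_d}{q_d}-\frac{\p_0}{q_0}\Big)
\]
has absolute value less than $(\kappa/\rho)^d(\rho/\kappa)^d=1$, so it vanishes. Hence $R$ lies in a hyperplane $\ch$.

Put $T(\y)=f(\x)+A(\y-\x)$ and $\cl=T^{-1}(\ch)$. If $\y\in B(\x,\rho)$ and $f(\y)\in R$, then
\[
\dist(\y,\cl)\le\|\y-T^{-1}f(\y)\|\le\|A^{-1}\|\,\|T(\y)-f(\y)\|.
\]
By the definition of the derivative, this is at most $\varepsilon\rho$ when $\rho$ is small.
\end{proof}

\section{Measures and light balls}\label{balls}

Let $\mu$ and $K$ be as in Theorem \ref{diff}, and let $0<s<\delta$. Every sufficiently small $\beta>0$ satisfies
\begin{equation}\label{beta}
\beta<\min(\rho_0,\tfrac16),\qquad C(6\beta)^\gamma<\tfrac12,\qquad \frac{c_2}{c_1}(6\beta)^\delta\le\tfrac12\beta^s.
\end{equation}
Fix such a $\beta$, and a countable family of balls $D_j=B(\z_j,t_j)$ with $\z_j\in K$ and $t_j>0$. The {\sl weight\/} of a ball $B$ is
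\[
w(B)=\sum_{j:\,D_j\cap B\ne\varnothing}t_j^s.
\]
Let $B=B(\z,\beta^n)$ with $\z\in K$ and $n\ge1$, and write $\lambda B=B(\z,\lambda\beta^n)$. We call $B$ {\sl light\/} if $w(B)\le\beta^{(n+1)s}$. The {\sl children\/} of $B$ are all the balls $B(\y,\beta^{n+1})$ with $\y\in K\cap\frac13B$. They are contained in $\frac12B$.

\begin{lem}\label{light}
If $B$ is a light ball of radius $\beta^n$ and $\cl$ is a hyperplane, then $B$ has a light child disjoint from $\cl^{(\beta^{n+1})}$.
\end{lem}

\begin{proof}
Put $r=\beta^{n+1}$, so that $2r$ is $6\beta$ times the radius of $\frac13B$. If a child $B(\y,r)$ meets $D_j$, then so does $B$. Then $t_j^s\le w(B)\le r^s$, and therefore $\y\in B(\z_j,2r)$. Integrating term by term and using \eqref{regular} and \eqref{beta}, we get
\[
\int_{\frac13B}w\big(B(\y,r)\big)\,d\mu(\y)\le w(B)\,c_2(2r)^\delta
\le r^s\,\frac{c_2}{c_1}(6\beta)^\delta\mu(\tfrac13B)\le\tfrac12(\beta r)^s\mu(\tfrac13B).
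\]
A child that is not light has weight greater than $(\beta r)^s$, so the centers of such children carry at most half of the measure of $\frac13B$. The centers of the children meeting $\cl^{(r)}$ lie in $\cl^{(2r)}$, and by \eqref{decay} and \eqref{beta} they carry less than half. Some child is therefore of neither kind.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{diff}}\label{proof}

It suffices to prove Theorem \ref{diff}. By \eqref{regular}, a $\rho$-separated subset of a bounded part of $K$ has $O(\rho^{-\delta})$ points, so $\dim E\le\dim(K\cap U)\le\delta$. Suppose that $\dim E<s$ for some $s\in(0,\delta)$. Pick $\x_1\in K\cap U$, and then $\beta$ satisfying \eqref{beta} and so small that $B_1=B(\x_1,\beta)\subset U$. Since $\dim E<s$, we can cover $E$ by countably many balls $D_j=B(\z_j,t_j)$ with $\z_j\in K$, $t_j>0$ and $\sum_jt_j^s\le\beta^{2s}$. For this family $B_1$ is light. We will find a point of $E$ lying in no $D_j$.

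\subsection*{The construction}
Partition $\N$ into the arithmetic progressions
\[
P_i=\{2^{i-1},\ 3\cdot2^{i-1},\ 5\cdot2^{i-1},\dots\},\qquad i\ge1,
\]
and define $B_2,B_3,\dots$ by the following rule:
\begin{quote}
\emph{for $n\in P_i$, let $B_{n+1}$ be a light child of $B_n$ whose image under $f_i$ has the greatest height.}
\end{quote}
Light children exist by Lemma \ref{light}. The greatest height is attained: the set $f_i^{-1}(\Q^d)$ is dense in $U$, so by compactness of $B_n$ a finite subset of it meets every child, and only finitely many heights occur.

The balls $B_n$ shrink to a point $\x\in K\cap U$. It lies in no $D_j$, since otherwise $0<t_j^s\le w(B_n)\to0$. As $\x\in B_{n+1}\subset\frac12B_n$, we also have
\begin{equation}\label{sandwich}
B(\x,\beta^n/2)\subset B_n\subset B(\x,2\beta^n).
\end{equation}

\subsection*{The limit point belongs to $E$}
Fix $i$ and write $f=f_i$. For large $n\in P_i$, apply Lemma \ref{flat} at $\x$ with $\varepsilon=\beta/2$ and $\rho=2\beta^n$. By \eqref{sandwich}, it gives a hyperplane $\cl$ such that $f\big(B_n\ssm\cl^{(\beta^{n+1})}\big)$ has height at least $\frac\kappa2\beta^{-n}$. By Lemma \ref{light}, the set $B_n\ssm\cl^{(\beta^{n+1})}$ contains a light child of $B_n$. The greedy choice does at least as well as this child, so
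\[
h\big(f(B_{n+1})\big)\ge\tfrac\kappa2\beta^{-n}\qquad\text{for all large }n\in P_i.
\]
The heights $h\big(f(B_n)\big)\ge1$ are nondecreasing in $n$, and $P_i$ has bounded gaps. Hence there is $a\in(0,1)$ with
\begin{equation}\label{high}
h\big(f(B_n)\big)\ge a\beta^{-n}\qquad\text{for all }n\ge1.
\end{equation}

Since the derivative at $\x$ is invertible, $\|\y-\x\|=O\big(\|f(\y)-f(\x)\|\big)$ as $\y\to\x$. Since $f$ is a homeomorphism onto an open set, $f^{-1}$ is defined near $f(\x)$, and $\|f^{-1}(\vv)-\x\|=O\big(\|\vv-f(\x)\|\big)$ as $\vv\to f(\x)$. By \eqref{sandwich}, there is thus $b>0$ with
\begin{equation}\label{wide}
f(B_n)\supset B\big(f(\x),b\beta^n\big)\qquad\text{for all }n\ge1.
\end{equation}

Given $\p\in\Z^d$ and $q\in\N$, take the $n\ge1$ for which $a\beta^{-(n-1)}\le q^{1+1/d}<a\beta^{-n}$. Then $\p/q\notin f(B_n)$ by \eqref{high}, and \eqref{wide} gives
\[
\|f(\x)-\p/q\|>b\beta^n\ge\frac{ab\beta}{q^{1+1/d}}.
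\]
So $f_i(\x)\in\BA_d$ for every $i$, that is, $\x\in E$. This contradicts the fact that the balls $D_j$ cover $E$.\qed

\section{Concluding remarks}\label{remarks}

Theorem 1.2 of \cite{BFKRW} says that, for $C^1$ diffeomorphisms, $E$ still has positive dimension when $K$ is only hyperplane diffuse and $\BA_d$ is replaced by any HAW set. Two independent changes to the argument above give this as well.

\subsection{Diffuse sets}\label{diffuse}
A closed set $K$ is {\sl hyperplane diffuse\/} if there are $\theta\in(0,1)$ and $\rho_K>0$ such that $K\cap B(\z,\rho)\not\subset\cl^{(\theta\rho)}$ for all $\z\in K$, $0<\rho\le\rho_K$ and hyperplanes $\cl$. For such $K$, Lemma \ref{light} holds whenever $\beta<\min(\rho_K,\theta^2/48)$ and $\beta^s=\frac12$.

Indeed, let $B=B(\z,\rho)$ be light and put $r=\beta\rho$. Choose $\y\in K\cap B(\z,\rho/6)$ with $\dist(\y,\cl)>\theta\rho/6$. Using any hyperplane through $\y$, choose $\y'\in K\cap B(\y,\theta\rho/12)$ with $\|\y'-\y\|>\theta^2\rho/12>4r$. Both points lie in $\frac13B$, at distance more than $\theta\rho/12>2r$ from $\cl$. So $B(\y,r)$ and $B(\y',r)$ are children disjoint from $\cl^{(r)}$. Each $D_j$ meeting $B$ has radius at most $r$, and so meets at most one of them. One of the two thus has weight at most $\frac12w(B)=\beta^sw(B)$, and is light.

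The lower bound in \S\ref{proof} used the measure only through Lemma \ref{light}. Choosing first $\beta$, small enough that $B_1\subset U$, and then $s$, we obtain $\dim E\ge s>0$.

\subsection{Other HAW sets}
In the hyperplane absolute game with parameter $\tau\in(0,\frac13)$, Bob starts with any ball. Whenever he has played a ball of radius $\rho$, Alice deletes a set $\ch^{(\varepsilon)}$, where $\ch$ is a hyperplane and $0<\varepsilon\le\tau\rho$, and Bob plays a ball of radius at least $\tau\rho$ in what remains. A set $S$ is {\sl HAW\/} if, for every $\tau$, Alice can force the intersection of Bob's balls to meet $S$. When the $f_i$ are $C^1$ diffeomorphisms, such an $S$ can replace $\BA_d$ in \S\ref{proof}. Here we give up the greedy rule and pull back Alice's strategy, as in \cite{BFKRW}.

Fix $i$, write $f=f_i$, and let $M$ bound $\|Df\|$ and $\|(Df)^{-1}\|$ on $B_1$. Take a positive multiple $m$ of $2^i$ with $4M^2\beta^{m-1}\le1$, and put $\tau=\beta^m$. Let $T_n$ be the affine approximation to $f$ at the center $\x_n$ of $B_n$. By uniform continuity of $Df$ on $B_1$, there is $n_0\in P_i$, independent of the choice of $B_2,B_3,\dots$, such that $\|T_n^{-1}f(\y)-\y\|\le\frac12\beta^{n+1}$ for $\y\in B_n$ and $n\ge n_0$.

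At the steps $n=n_0,n_0+m,\dots$, which all lie in $P_i$, let Bob play $B_n'=B\big(f(\x_n),M\beta^n\big)\supset f(B_n)$. Let $\ch$ be the hyperplane in Alice's reply, and take for $B_{n+1}$ a light child disjoint from the $\beta^{n+1}$-neighborhood of $T_n^{-1}(\ch)$. At the other steps in $P_i$ take any light child. Since $B_{n+m}\subset B_{n+1}\subset B_n$, we have
\[
\dist\big(f(\x_{n+m}),\ch\big)>\frac{\beta^{n+1}}{2M}\ge2M\beta^{n+m}
\]
and $\|f(\x_{n+m})-f(\x_n)\|\le M\beta^n-M\beta^{n+m}$. So $B'_{n+m}$ is a legal next move for Bob. His balls shrink to $f(\x)$, whence $f(\x)\in S$.

It follows that $K\cap\bigcap_if_i^{-1}(S)$ has dimension $\delta$ for $K$ as in Theorem \ref{diff}, and, by \S\ref{diffuse}, positive dimension for every hyperplane diffuse $K$ meeting $U$. These are Corollary 5.4 and Theorem 1.2 of \cite{BFKRW}.

\begin{thebibliography}{99}

\bibitem{BHNS} D.\ Badziahin, S.\ Harrap, E.\ Nesharim and D.\ Simmons, \textsl{Schmidt games and Cantor winning sets}, Ergodic Theory Dynam.\ Systems {\bf 45} (2025), 71--110.

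\bibitem{BNY} V.\ Beresnevich, E.\ Nesharim and L.\ Yang, \textsl{$\mathbf{Bad}(\mathbf{w})$ is hyperplane absolute winning}, Geom.\ Funct.\ Anal.\ {\bf 31} (2021), 1--33.

\bibitem{BFKRW} R.\ Broderick, L.\ Fishman, D.\ Kleinbock, A.\ Reich and B.\ Weiss, \textsl{The set of badly approximable vectors is strongly $C^1$ incompressible}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\bf 153} (2012), 319--339; {\tt arXiv:1106.1621}.

\bibitem{BFS} R.\ Broderick, L.\ Fishman and D.\ Simmons, \textsl{Quantitative results using variants of Schmidt's game: dimension bounds, arithmetic progressions, and more}, {\tt arXiv:1703.09015}.

\bibitem{D} S.G.\ Dani, \textsl{On badly approximable numbers, Schmidt games and bounded orbits of flows}, in: Number theory and dynamical systems (York, 1987), London Math.\ Soc.\ Lecture Note Ser.\ {\bf 134}, Cambridge Univ.\ Press, 1989, 69--86.

\bibitem{DS} S.\ Datta and L.\ Shao, \textsl{Hyperplane winning for bad in manifolds}, preprint (2026), {\tt arXiv:2610.12037}.

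\bibitem{ES} P.\ Erd\H{o}s and J.L.\ Selfridge, \textsl{On a combinatorial game}, J.\ Combin.\ Theory Ser.\ A {\bf 14} (1973), 298--301.

\bibitem{F} L.\ Fishman, \textsl{Schmidt's game on fractals}, Israel J.\ Math.\ {\bf 171} (2009), 77--92.

\bibitem{FSU} L.\ Fishman, D.\ Simmons and M.\ Urba\'nski, \textsl{Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces}, Mem.\ Amer.\ Math.\ Soc.\ {\bf 254} (2018); {\tt arXiv:1301.5630}.

\bibitem{KW} D.\ Kleinbock and B.\ Weiss, \textsl{Badly approximable vectors on fractals}, Israel J.\ Math.\ {\bf 149} (2005), 137--170.

\bibitem{KTV} S.\ Kristensen, R.\ Thorn and S.\ Velani, \textsl{Diophantine approximation and badly approximable sets}, Adv.\ Math.\ {\bf 203} (2006), 132--169.

\bibitem{Mc} C.\ McMullen, \textsl{Winning sets, quasiconformal maps and Diophantine approximation}, Geom.\ Funct.\ Anal.\ {\bf 20} (2010), 726--740.

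\bibitem{S} W.M.\ Schmidt, \textsl{On badly approximable numbers and certain games}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 123} (1966), 178--199.

\end{thebibliography}

\end{document}
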